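\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\vb}{\boldsymbol}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\DSICgs}{\mathsf{DSIC_{GS}}}
\newcommand{\DSICxos}{\mathsf{DSIC_{XOS}}}
\newcommand{\DSICgen}{\mathsf{DSIC_{GEN}}}
\DeclareMathOperator{\poly}{poly}
\setlist{topsep=2pt,itemsep=1pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Hardness of Dominant Strategy Mechanism Design, by Counting}
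\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Qiu~\cite{Qiu26} recently proved that a deterministic, individually rational, no-negative-transfers, \emph{dominant-strategy incentive-compatible} (DSIC) combinatorial auction with $m$ items and $2^\gamma$ communication has approximation ratio $\Omega(m/\gamma)$ for general valuations, $\Omega((m/\gamma)^{1/5})$ for XOS valuations, and $\Omega((m/\gamma)^{1/7})$ for gross substitutes (GS) valuations. That proof turns the mechanism into a simultaneous algorithm, and rules out the algorithm using information theory.

We give a shorter, direct proof. The pigeonhole principle finds many valuations that send the same message, and a double count over a few runs of the mechanism then bounds its approximation ratio. The proof is self-contained, including the construction of the matroids it needs. It also improves the XOS exponent to $1/4$ and the GS exponent to $1/6$.
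\end{abstract}

\section{Introduction}

A combinatorial auction divides a set $M=[m]$ of items among $n$ bidders. Bidder $i$ privately knows a monotone valuation $v_i:2^M\to\mathbb{R}_+$, and the auctioneer seeks disjoint bundles $S_1,\dots,S_n$ with large welfare $\sum_i v_i(S_i)$. The auctioneer must learn enough about the valuations from short messages, and must charge prices that make it worthwhile to send those messages honestly. This paper concerns the welfare that is lost when both are required.

\subsection{Notions of Truthfulness}

In an interactive auction, the meaning of ``worthwhile'' depends on what the opponents may do. A \emph{truthful} mechanism makes honest play optimal against opponents who play honestly for some valuations. A \emph{DSIC} mechanism makes it optimal against all strategies, including those that switch from one valuation to another in response to a message.

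The difference is large. For GS valuations, a truthful mechanism can maximize welfare with polynomial communication~\cite{NS06}. Dobzinski, Ron, and Vondr\'ak~\cite{DRV22} showed that a DSIC mechanism cannot, and asked how well one can approximate it. Qiu~\cite{Qiu26} showed that deterministic DSIC mechanisms lose a polynomial factor.

\subsection{Results}

Following~\cite{Qiu26}, we write $\DSICgs(m,\gamma)$, $\DSICxos(m,\gamma)$, and $\DSICgen(m,\gamma)$ for the best ratio, on the respective valuation class, of a deterministic DSIC mechanism that has $m$ items, uses $2^\gamma$ communication, is individually rational (IR), and makes no negative transfers (NNT). The following hold for all $\gamma\in[\log m,m]$.

\begin{theorem}\label{thm:gs}
$\DSICgs(m,\gamma)=\Omega((m/\gamma)^{1/6})$.
\end{theorem}

\begin{theorem}\label{thm:xos}
$\DSICxos(m,\gamma)=\Omega((m/\gamma)^{1/4})$.
\end{theorem}

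\begin{theorem}\label{thm:gen}
$\DSICgen(m,\gamma)=\Theta(m/\gamma)$.
\end{theorem}

These imply the main results of~\cite{Qiu26} (Theorems 1.1--1.3 there), whose exponents are $1/7$, $1/5$, and $1$. We work in the same model and with the same range of values. As in that paper, the GS bound needs only convolutions of weighted matroid rank functions. We do not treat its separate two-bidder results.

The upper bound in Theorem~\ref{thm:gen} is the mechanism of Qiu and Weinberg~\cite{QW24}, whose communication is counted up to factors polynomial in $m$ and $n$. Our lower bounds hold with or without that allowance: they use $n\le m^2$ bidders, so such factors change $\gamma$ by only a constant factor.

\subsection{Technical Highlights}

\paragraph{Existing Framework.}
The proof of~\cite{Qiu26}, which extends that of~\cite{DRV22}, has three stages. It first finds a node of the protocol at which all bidders but one must reveal something about their value for a \emph{special outcome}. It then builds a simultaneous algorithm from the messages at that node. In this algorithm the bidders randomly double some of their clauses, and a referee computes the best guarantee consistent with each message and allocates by randomized rounding. Finally, a mutual information argument shows that no such algorithm does well on a hard distribution.

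\paragraph{Our Contributions.}
We keep the first stage, with one short proof for all three classes, and replace the other two by counting.

Put the bidders in groups of size $\eta$. Each group has $\eta$ private \emph{pieces}, which are sets of items, and all bidders share one more set of at most $\beta$ items. The pieces of all groups contain $\eta\beta$ items in total. By the pigeonhole principle, we can lay out these sets so that each bidder has a single message which is consistent with wanting any one piece of their group, at either rate $1$ or rate $2$ per item. Holding these messages fixed, we run the mechanism $2\eta$ times.
\begin{itemize}
\item In $\eta$ \emph{spread} runs, the members of a group want different pieces, at rate $1$. A $\rho$-approximation must deliver welfare $\eta\beta/\rho$ in each.
\item In $\eta$ \emph{crowded} runs, the members of a group all want the same piece, at rate $2$. On average only $O(\beta)$ welfare is available.
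\end{itemize}
Value won at rate $1$ would be profit at rate $2$, and DSIC protects this profit when the opponents change their valuations without changing their messages. Each pair of a bidder and a piece occurs in one run of each kind. Hence $\eta\beta/\rho=O(\beta)$, that is, $\rho=\Omega(\eta)$. The better exponents come from having $\eta$ pieces per group where~\cite{Qiu26} has one.

\subsection{Related Work}

\paragraph{Dominant Strategies.}
Lemma~\ref{lem:splice} is the contingent-strategy argument of~\cite{RSTWZ21,DRV22}, and searching through scales for an informative node is due to~\cite{DRV22}. From~\cite{Qiu26} we take the special outcome and its threshold value, the idea of doubling a coefficient to turn value into utility, and the use of convolution to do this within GS. We prove everything we need from these papers.

\paragraph{Hard Instances.}
Private items hidden beside a shared set appear in the simultaneous lower bounds of~\cite{DNO14,Assadi17,DRV22}. Hiding the valuable set inside a larger region follows Dobzinski, Nisan, and Oren~\cite{DNO14}, whose XOS bound for simultaneous algorithms also has exponent $1/4$. Our matroids are a variant of the expander matroids of Balcan and Harvey~\cite{BH11}. We define them by minimizing a submodular function, a classical device~\cite{Edmonds70} that makes them quick to verify.

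\section{Preliminaries}

Valuations are monotone and satisfy $v(\emptyset)=0$. Logarithms are binary.

\subsection{Communication Model}

As in~\cite{Qiu26}, all values lie in
\[
\calR=\{2^{s/2}t/m \;:\; s,t\in\Z,\ \abs{s}\le 2^m,\ 0\le t\le m^5\}.
\]
A \emph{protocol} is a rooted tree. At an internal node the bidders simultaneously send public messages, and different tuples of messages lead to different children. A leaf specifies an allocation and payments. A \emph{strategy} chooses a bidder's message at every node.

Communication is the maximum length of a transcript. We use only two consequences of the bound $2^\gamma$. With $\Gamma=2^{\gamma+1}$, a bidder has at most $2^\Gamma$ possible messages at any node, and a root-to-leaf path has at most $\Gamma$ nodes with more than one child.

\subsection{Truthful Mechanisms}

A \emph{mechanism} is a protocol together with a prescribed strategy for each bidder and valuation. The \emph{run} on a profile $\vb v=(v_1,\dots,v_n)$ is the path produced by the prescribed strategies. A bidder who receives $S$ and pays $p$ has utility $v_i(S)-p$. The mechanism is \emph{IR} if all utilities are nonnegative in every run, and \emph{NNT} if all payments are nonnegative. It is \emph{DSIC} if each prescribed strategy maximizes the bidder's utility against all strategies of the others. It is a \emph{$\rho$-approximation} if every run has at least $1/\rho$ of the optimal welfare.

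\subsection{Valuation Classes}

A valuation is \emph{XOS} if it is a maximum of nonnegative additive functions. A \emph{matroid rank function} is an integer-valued monotone function $r$ with $0\le r(S)\le\abs S$ that is submodular, meaning $r(S\cup T)+r(S\cap T)\le r(S)+r(T)$. The \emph{convolution} of $v$ and $v'$ is $(v\star v')(S)=\max_{T\subseteq S}\{v(T)+v'(S\setminus T)\}$. All we need to know about GS valuations is the following standard fact.

\begin{fact}[see \cite{Murota03,PaesLeme17}]\label{fact:gs}
Positive multiples of matroid rank functions are GS, and the convolution of two GS valuations is GS.
\end{fact}

\section{Hard Families of Valuations}

We need valuations that encode a long word, each letter of which says which set the bidder wants and at what rate. The value of wanting $A$ at rate $1$ is
\[
f_A(S)=\abs{A\cap S}\ \text{ for GS and XOS},\qquad f_A(S)=\abs A\cdot\One(A\subseteq S)\ \text{ for general valuations}.
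\]
In both cases $f_A(S)\le\abs{A\cap S}$ and $f_A(A)=\abs A$.

\begin{definition}[Hard Family]\label{def:hard}
An \emph{$(\eta,\beta,\lambda)$-hard family} for a valuation class has two parts.
\begin{enumerate}
\item For each $\ell\in[\lambda]$, a partition of $[\beta]$ into \emph{pieces} $C_{\ell,j}$, $j\in\Z_\eta$, and a remainder $B_\ell$. The sizes $\alpha_j=\abs{C_{\ell,j}}\ge0$ do not depend on $\ell$, and their sum $d$ divides $\beta$.
\item For each word $\vb x\in(\Z_\eta\times\{1,2\})^\lambda$, an integer-valued valuation $u_{\vb x}$ on $[\beta]$ from the class. It is bounded by $\beta/\eta$ for GS and XOS, and by $\beta$ for general valuations. Whenever $x_\ell=(j,c)$, it fits $(c,C_{\ell,j},B_\ell)$.
\end{enumerate}
Here a valuation $u$ \emph{fits} $(c,A,B)$ if for all $S$,
\begin{equation}\label{eq:fit}
c f_A(S)\ \le\ u(S)\ \le\ c f_A(S)+4\abs{S\cap B}+3d/\eta^2 .
\end{equation}
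\end{definition}

\subsection{Parameters for Each Valuation Class}

Fix positive integers $\gamma$ and $\eta$, and put $\lambda=2^{5\gamma}$ and $b=12\gamma$. All three families come from random sets with small overlaps.

\begin{lemma}\label{lem:expand}
Let $d,\tau,q$ be positive integers with $q\ge 11d\tau/b$. There are sets $P_1,\dots,P_\lambda\subseteq[dq]$ of size $d$ such that for all $J\subseteq[\lambda]$ with $\abs J\le\tau$ and all subsets $D_\ell\subseteq P_\ell$,
\begin{equation}\label{eq:expand}
\Big\lvert\bigcup_{\ell\in J}D_\ell\Big\rvert\ \ge\ \sum_{\ell\in J}\abs{D_\ell}-\frac{b\abs J}{2}.
\end{equation}
In particular, if $\tau\ge2$ then $\abs{P_\ell\cap P_{\ell'}}\le b$ for $\ell\neq\ell'$.
\end{lemma}

\begin{proof}
Deleting an element from one set lowers the right side by one and the left side by at most one, so it suffices to treat $D_\ell=P_\ell$. Split $[dq]$ into $d$ blocks of size $q$, and let each $P_\ell$ independently pick a uniform element from each block. Fix $J$ of size $t\in[\tau]$ and reveal its $dt$ picks in order. Given the past, each repeats an earlier pick with probability at most $\tau/q$. So the probability of at least $bt/2$ repeats is at most
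\[
\binom{dt}{bt/2}\Big(\frac\tau q\Big)^{bt/2}\le\Big(\frac{2ed\tau}{bq}\Big)^{bt/2}\le 2^{-6\gamma t}.
\]
A union bound finishes the proof, as $\sum_{t\in[\tau]}\lambda^t2^{-6\gamma t}<1$.
\end{proof}

For general and XOS valuations we write $x_\ell=(j_\ell,c_\ell)$ and define
\[
u_{\vb x}(S)=\max_{\ell\in[\lambda]}\ c_\ell\, f_{C_{\ell,j_\ell}}(S).
\]
To verify~\eqref{eq:fit} at an index $\ell$, it is enough to bound each term $\ell'\ne\ell$ by $4\abs{S\cap B_\ell}+3d/\eta^2$.

\begin{proposition}\label{prop:gen}
General valuations have a hard family with $\beta=88b$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:expand} with $d=2b$, $\tau=2$, $q=44$. Let $C_{\ell,0}=P_\ell$ and let the other pieces be empty. Every term of $u_{\vb x}$ is at most $4b\le\beta$. A term $\ell'\neq\ell$ is nonzero only if $S\supseteq P_{\ell'}$, and then $\abs{S\cap B_\ell}\ge\abs{P_{\ell'}\setminus P_\ell}\ge b$.
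\end{proof}

\begin{proposition}\label{prop:xos}
XOS valuations have a hard family with $\beta=22\eta^3b$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:expand} with sets of size $\eta b$, $\tau=2$, $q=22\eta$. Identify $[\beta]$ with $\Z_\eta\times[22\eta^2b]$ and let $C_{\ell,j}=\{j\}\times P_\ell$, so that $d=\eta^2b$. Every term of $u_{\vb x}$ is at most $2\eta b\le\beta/\eta$. For $\ell'\ne\ell$, a piece $C_{\ell',j}$ has at most $b$ items outside $B_\ell$, so term $\ell'$ is at most $2\abs{S\cap B_\ell}+2b$.
\end{proof}

For GS valuations, we first build a matroid in which prescribed sets have low rank.

\begin{lemma}\label{lem:matroid}
Let $P_1,\dots,P_\lambda$ satisfy Lemma~\ref{lem:expand} with $\tau=4\eta$, and choose any subsets $D_\ell\subseteq P_\ell$. There is a matroid rank function $r\le\eta b$ such that for every $\ell$:
\begin{enumerate}
\item $r(S)\le\abs{S\setminus D_\ell}+b$ for all $S$.
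\item $r(S)=\abs S$ if $S\subseteq P_\ell\setminus D_\ell$ and $\abs S\le\eta b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $J\subseteq[\lambda]$, define
\[
g(S,J)=\Big\lvert S\cup\bigcup_{\ell\in J}D_\ell\Big\rvert-\sum_{\ell\in J}(\abs{D_\ell}-b),
\qquad
r(S)=\min\Big\{\eta b,\ \min_{\abs J\le2\eta}g(S,J)\Big\}.
\]
By~\eqref{eq:expand}, $g(S,J)\ge b\abs J/2$ whenever $\abs J\le4\eta$. Since $g(S,\emptyset)=\abs S$, we get $0\le r(S)\le\abs S$. Clearly $r$ is integer-valued and monotone.

Submodularity for $S,T$ follows from monotonicity if $r(S)$ or $r(T)$ equals $\eta b$. Otherwise $r(S)=g(S,J)$ and $r(T)=g(T,J')$ with $\abs J,\abs{J'}\le2\eta$. As $g$ is a coverage function of the pair $(S,J)$ minus an additive function,
\[
r(S)+r(T)\ \ge\ g(S\cap T,J\cap J')+g(S\cup T,J\cup J').
\]
The first term is at least $r(S\cap T)$. The second is at least $r(S\cup T)$, because either $\abs{J\cup J'}\le2\eta$, or $2\eta<\abs{J\cup J'}\le4\eta$ and the term is at least $\eta b$.

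Property (1) is the choice $J=\{\ell\}$. For (2), let $1\le\abs J\le2\eta$ and apply~\eqref{eq:expand} to $J\cup\{\ell\}$, using the subset $S\cup D_\ell$ of $P_\ell$ if $\ell\in J$ and the subset $S$ otherwise. This gives $g(S,J)\ge\abs S+b\abs J-b(\abs J+1)/2\ge\abs S$.
\end{proof}

\begin{proposition}\label{prop:gs}
GS valuations have a hard family with $\beta=44\eta^5b$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:expand} with $d=\eta^2b$, $\tau=4\eta$, $q=44\eta^3$, and cut each $P_\ell$ into $\eta$ pieces of size $\eta b$. Given $\vb x$ and $c\in\{1,2\}$, let $r_c$ come from Lemma~\ref{lem:matroid} with $D_\ell=P_\ell\setminus C_{\ell,j}$ if $x_\ell=(j,c)$ for some $j$, and $D_\ell=P_\ell$ otherwise. Then $u_{\vb x}=r_1\star2r_2$ is GS and is at most $3\eta b\le\beta/\eta$.

Suppose $x_\ell=(j,c)$ and write $C=C_{\ell,j}$. By (2), $u_{\vb x}(S)\ge c\,r_c(S\cap C)=c\abs{S\cap C}$. By (1), for every $T$,
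\[
r_c(T)\le\abs{T\cap C}+\abs{T\cap B_\ell}+b\qquad\text{and}\qquad r_{3-c}(T)\le\abs{T\cap B_\ell}+b.
\]
Hence $u_{\vb x}(S)\le c\abs{S\cap C}+2\abs{S\cap B_\ell}+3b$, which gives~\eqref{eq:fit}.
\end{proof}

\subsection{Many Valuations Share a Message}

Fix a hard family with $2\eta\beta\le m$. Take $\kappa=\eta\beta/d$ groups of $\eta$ bidders, so $n=\kappa\eta\le m^2$. A \emph{copy} is a valuation $S\mapsto u_{\vb x}(\varphi^{-1}(S))$ on $M$, where $\varphi:[\beta]\to[m-1]$ is an injection. No copy values item $m$.

\begin{proposition}\label{prop:pigeon}
Suppose each bidder maps copies to at most $2^\Gamma$ messages, where $2n\eta\Gamma<\lambda$. Then there are pairwise disjoint sets $B$ and $A_{k,j}$ $(k\in[\kappa],\,j\in\Z_\eta)$ of items, with $\abs B\le\beta$ and $\abs{A_{k,j}}=\alpha_j$, such that the following holds. Each bidder $i$ in each group $k$ has $2\eta$ copies $u^c_{i,j}$ $(j\in\Z_\eta,\,c\in\{1,2\})$ that map to one message $\mu_i$, where $u^c_{i,j}$ fits $(c,A_{k,j},B)$.
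\end{proposition}

\begin{proof}
Fix a bidder $i$ and an injection $\varphi$. Let $X$ be a largest set of words whose copies under $\varphi$ share a message. Call $\ell$ \emph{bad} for $(i,\varphi)$ if one of the $2\eta$ letters never occurs at position $\ell$ in $X$. If $L$ indices are bad, then
\[
2^{-\Gamma}\ \le\ \frac{\abs X}{(2\eta)^\lambda}\ \le\ \Big(1-\frac1{2\eta}\Big)^{L}\ \le\ 2^{-L/(2\eta)},
\]
so $L\le2\eta\Gamma$. If $\ell$ is not bad, then $X$ supplies the required copies for the sets $\varphi(C_{\ell,j})$ and $\varphi(B_\ell)$.

Now choose the $A_{k,j}$ and $B$ as uniformly random disjoint subsets of $[m-1]$ of sizes $\alpha_j$ and $\beta-d$. There is room, since $\kappa d+\beta-d<2\eta\beta$. For each $k$, the tuple $((A_{k,j})_j,B)$ is distributed as $((\varphi(C_{\ell,j}))_j,\varphi(B_\ell))$ for independent uniform $\varphi$ and $\ell$. So a given bidder lacks the required copies with probability at most $2\eta\Gamma/\lambda<1/n$, and for some choice of the sets no bidder does.
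\end{proof}

\section{DSIC Hardness of Approximation}

\begin{theorem}\label{thm:main}
Let $m\ge100$ and let $\gamma\in[\log m,m/2]$ be an integer. Suppose the class of GS, XOS, or general valuations has an $(\eta,\beta,2^{5\gamma})$-hard family with $2\eta\beta\le m$. Then every deterministic, IR, NNT, DSIC mechanism for that class with $n=\kappa\eta$ bidders and $2^\gamma$ communication has approximation ratio at least $\eta/26$.
\end{theorem}

Suppose for contradiction that such a mechanism has ratio $1\le\rho<\eta/26$. With $\Gamma=2^{\gamma+1}$, the hypotheses give $2n\eta\Gamma\le4m^32^\gamma<\lambda$ and $(\Gamma+1)m\le2^{m-2}$.

\subsection{The Valuation Class}

The special outcome is receiving the set $Z$, where $Z=\{m\}$ for GS and XOS, and $Z=M$ for general valuations. Define
\[
h(S)=\One(Z\subseteq S),\qquad z(S)=\One(Z\cap S\ne\emptyset).
\]
In any allocation at most one bidder has $h=1$, and if one does then all the others have $z=0$.

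A \emph{bonus} is a number $t\in\{\beta,\beta+\frac12,\dots,m^3\}$. Let $\calV$ consist of $h$, $z$, and $u+th$ for all copies $u$ and bonuses $t$, each multiplied by any $2^s$ with $s\in\Z$ and $\abs s\le2^{m-2}$. These valuations belong to the class: for XOS, add $th$ to each additive function, and for GS, note that $u+th=u\star th$. Each value is $2^{s-1}$ times an integer in $[0,m^4]$, so it lies in $\calR$. Finally,
\begin{equation}\label{eq:dominant}
v(M\setminus Z)\le v(M)/\eta\qquad\text{for all }v\in\calV.
\end{equation}
This is trivial when $Z=M$, and otherwise follows from $u\le\beta/\eta$ and $t\ge\beta$.

\subsection{Finding an Informative Node}

The next lemma is the only place where we need more than ordinary truthfulness.

\begin{lemma}[Splicing]\label{lem:splice}
Suppose the runs on $\vb v$ and $\vb v'$ both reach a node $\calN$, where bidder $i$ sends different messages in the two runs and every other bidder sends the same message. If $i$ receives $S$ and pays $p$ in the run on $\vb v'$, then the utility of $i$ in the run on $\vb v$ is at least $v_i(S)-p$.
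\end{lemma}

\begin{proof}
The runs enter different children of $\calN$. Let the other bidders play as under $\vb v'$ in the subtree of the child entered by the run on $\vb v'$, and as under $\vb v$ everywhere else. Against these strategies, the strategy prescribed for $v_i$ reproduces the run on $\vb v$, and the one prescribed for $v_i'$ reproduces the run on $\vb v'$. The former is dominant for $v_i$.
\end{proof}

\begin{proposition}\label{prop:node}
There are a node $\calN$, a bidder $i^\dagger$, and a power of two $\sigma$ with the following properties, where $u$ ranges over copies and $t$ over bonuses.
\begin{enumerate}
\item The valuations $\sigma(u+th)$ lie in $\calV$, and every profile of them reaches $\calN$.
\item For all $i\ne i^\dagger$ and all $u$, bidder $i$ sends different messages at $\calN$ with $\sigma(u+\beta h)$ and with $\sigma(u+m^3h)$.
\end{enumerate}
\end{proposition}

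\begin{proof}
\emph{The node.} For $\omega\in[\Gamma+1]$, let $\calV_\omega=\{v\in\calV:\abs{\log v(M)}\le\omega m\}$, and let $\calN_\omega$ be the last node reached by all profiles from $\calV_\omega$. It is not a leaf, because any bidder who holds $2^mh$ while the rest hold $h$ must receive $Z$. So each $\calN_\omega$ has several children. Also, $\calN_{\omega+1}$ equals $\calN_\omega$ or is an ancestor of it. Hence $\calN_\omega=\calN_{\omega+1}$ for some $\omega\le\Gamma$. Call this node $\calN$, and let $\xi_i(v)$ be the message that bidder $i$ sends there with valuation $v$.

\medskip\noindent\emph{The scale.} By the definition of $\calN_\omega$, some $\xi_{i^\dagger}$ is not constant on $\calV_\omega$. For $w\in\calV_\omega$, let $T_w$ be the least power of two that is at least $2w(M)$. Suppose $\xi_{i^\dagger}(w)=\xi_{i^\dagger}(T_wz)$ for all $w\in\calV_\omega$. Taking $w=2^sz$ shows that all $2^sz$ with $-\omega m\le s\le\omega m+1$ send the same message. Every $T_wz$ is among these, so $\xi_{i^\dagger}$ is constant on $\calV_\omega$, a contradiction. We may therefore fix $w\in\calV_\omega$ and $T=T_w$ with
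\[
\xi_{i^\dagger}(w)\ne\xi_{i^\dagger}(Tz),\qquad T/4<w(M)\le T/2.
\]
Choose $\sigma$ so that $m^2\le T/\sigma<2m^2$. The valuations $w$, $Tz$, $\sigma h$, and $\sigma(u+th)$ all value $M$ between $T/(2m^2)$ and $2mT$. They thus lie in $\calV_{\omega+1}$, and all their profiles reach $\calN$. This proves (1). From now on we measure values and payments in units of $\sigma$, so $m^2\le T<2m^2$.

\medskip\noindent\emph{The messages.} Suppose $\xi_i(u+\beta h)=\xi_i(u+m^3h)$ for some $i\neq i^\dagger$. Consider two runs in which all bidders except $i^\dagger$ and $i$ hold $h$.
\begin{itemize}
\item Let $i^\dagger$ hold $w$ and $i$ hold $u+\beta h$. The bidders other than $i^\dagger$ contribute at most $2\beta+1\le m^2/(4\eta)\le w(M)/\eta$. If the bundle of $i^\dagger$ missed $Z$, then by~\eqref{eq:dominant} the welfare would be at most $2w(M)/\eta<w(M)/\rho$. So $i^\dagger$ receives a bundle that meets $Z$, and by IR pays at most $T/2$.
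\item Let $i^\dagger$ hold $Tz$ and $i$ hold $u+m^3h$. Unless $i$ receives all of $Z$, the welfare is at most $\beta+T+1<m^3/\rho$. So $i$ does receive $Z$, and by NNT the utility of $i^\dagger$ is at most $0$.
\end{itemize}
At $\calN$, only the message of $i^\dagger$ differs between these runs. By Lemma~\ref{lem:splice}, the utility of $i^\dagger$ in the second run is at least $T-T/2>0$, a contradiction.
\end{proof}

\subsection{From Welfare Guarantees to Utility Guarantees: Double Counting}

We continue to work in units of $\sigma$. Apply Proposition~\ref{prop:pigeon} to the maps $u\mapsto\xi_i(u+\beta h)$, obtaining the sets $A_{k,j}$ and $B$, the messages $\mu_i$, and the copies $u^c_{i,j}$. Let $E(S)=4\abs{S\cap B}+3d/\eta^2$ be the error term in~\eqref{eq:fit}. Since $n=\eta^2\beta/d$, every allocation satisfies
\begin{equation}\label{eq:error}
\sum_iE(S_i)\le7\beta.
\end{equation}
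For $i\neq i^\dagger$ and $j\in\Z_\eta$, Proposition~\ref{prop:node}(2) gives a bonus $t_{i,j}<m^3$ just before the message changes:
\[
\xi_i(u^2_{i,j}+t_{i,j}h)=\mu_i\ne\xi_i\big(u^2_{i,j}+(t_{i,j}+\tfrac12)h\big).
\]
Put $t_{i^\dagger,j}=\beta$. Label the members of each group by $\Z_\eta$, and let $a_i$ be the label of bidder $i$.

\begin{definition}[Spread and Crowded Runs]
In \emph{spread run} $s\in\Z_\eta$, each bidder $i$ holds $u^1_{i,a_i+s}+\beta h$. In \emph{crowded run} $j\in\Z_\eta$, each bidder $i$ holds $u^2_{i,j}+t_{i,j}h$.
\end{definition}

All $2\eta$ runs reach $\calN$, where they send the same messages $\mu_1,\dots,\mu_n$. For each pair $(i,j)$, there is exactly one spread run with $a_i+s=j$. Let $S_{i,j}$ be the bundle of bidder $i$ in that run, and define
\[
\Delta_{i,j}=u^2_{i,j}(S_{i,j})-u^1_{i,j}(S_{i,j}).
\]
We bound the sum of these numbers in two ways.

\begin{lemma}\label{lem:spread}
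For every $s\in\Z_\eta$, we have $\sum_i\Delta_{i,a_i+s}\ge(\eta/\rho-15)\beta$.
\end{lemma}

\begin{proof}
In spread run $s$, each piece $A_{k,j}$ is wanted by a different bidder, so the optimal welfare is at least $\kappa d=\eta\beta$. At most one bidder collects the bonus $\beta$. Writing $j=a_i+s$ in the summand, we get
\[
\sum_iu^1_{i,j}(S_{i,j})\ge\eta\beta/\rho-\beta.
\]
By~\eqref{eq:fit}, $u^2_{i,j}\ge2(u^1_{i,j}-E)$, so $\Delta_{i,j}\ge u^1_{i,j}(S_{i,j})-2E(S_{i,j})$. Sum over $i$ and apply~\eqref{eq:error}.
\end{proof}

\begin{lemma}\label{lem:crowded}
For every $j\in\Z_\eta$, we have $\sum_i\Delta_{i,j}\le2\kappa\alpha_j+9\beta$.
\end{lemma}

\begin{proof}
Let $\vb v$ be the profile of crowded run $j$, and let $(S_1^*,\dots,S_n^*)$ be its allocation. Fix $i\ne i^\dagger$ with $Z\not\subseteq S^*_i$. We claim that $u^2_{i,j}(S_i^*)\ge\Delta_{i,j}$.

In the spread run where $i$ receives $S_{i,j}$, IR bounds the payment by $u^1_{i,j}(S_{i,j})+\beta h(S_{i,j})$. That outcome would give the valuation $v_i^+=v_i+\frac12h$ utility at least $\Delta_{i,j}$. By the choice of $t_{i,j}$, the run on $(v_i^+,\vb v_{-i})$ differs from that spread run at $\calN$ exactly in the message of $i$. By Lemma~\ref{lem:splice}, $v_i^+$ therefore has utility at least $\Delta_{i,j}$ against $\vb v_{-i}$. The valuation $v_i$ could imitate $v_i^+$ and lose at most $\frac12$, so its utility in the crowded run is at least $\Delta_{i,j}-\frac12$. By NNT, $u^2_{i,j}(S^*_i)=v_i(S_i^*)\ge\Delta_{i,j}-\frac12$. The claim follows because copies are integer-valued.

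The claim covers all but at most two bidders, and these have $\Delta_{i,j}\le\beta$ since copies are bounded by $\beta$. By~\eqref{eq:fit} and~\eqref{eq:error},
\[
\sum_i\Delta_{i,j}\ \le\ 2\beta+\sum_iu^2_{i,j}(S_i^*)\ \le\ 2\beta+2\sum_{k\in[\kappa]}\abs{A_{k,j}}+7\beta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sum Lemma~\ref{lem:spread} over $s$ and Lemma~\ref{lem:crowded} over $j$:
\[
\eta(\eta/\rho-15)\beta\ \le\ \sum_{i,j}\Delta_{i,j}\ \le\ 2\kappa d+9\eta\beta\ =\ 11\eta\beta.
\]
Thus $\rho\ge\eta/26$, contrary to our assumption.
\end{proof}

\subsection{Wrapping Up}

\paragraph{Lower Bounds.}
Round $\gamma$ up to an integer. Let $\theta=6,4,1$ for GS, XOS, and general valuations respectively, and set
\[
\eta=\big\lfloor(m/(2112\gamma))^{1/\theta}\big\rfloor.
\]
If $\eta=0$, then $m/\gamma$ is bounded by a constant and the lower bound is trivial. Otherwise $m\ge2112\gamma$, and Propositions~\ref{prop:gen}, \ref{prop:xos}, and~\ref{prop:gs} give hard families with $2\eta\beta\le176\eta^\theta b\le m$. Theorem~\ref{thm:main} now gives a ratio of at least $\eta/26=\Omega((m/\gamma)^{1/\theta})$. This proves Theorems~\ref{thm:gs} and~\ref{thm:xos} and the lower bound in Theorem~\ref{thm:gen}.

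\paragraph{Upper Bound.}
For completeness we recall the mechanism of~\cite{QW24}. Let $k=\lceil\gamma/3\rceil$. A random assignment of the items to $k$ chunks puts any given set of at most $k$ items into distinct chunks with probability at least $k!/k^k\ge e^{-k}$. By a union bound, some list of $O(e^kk\log m)$ partitions separates every such set. Let $\calF$ contain every union of chunks from a single partition, so $\abs\calF\le2^\gamma\poly(m)$. The bidders simultaneously report their values on $\calF$, and the mechanism runs VCG with Clarke payments over the allocations whose bundles lie in $\calF$. This is IR and NNT, and it is DSIC because it has one round.

Split the nonempty bundles of an optimal allocation into batches. A bundle of more than $k/2$ items is a batch by itself. The rest are packed greedily into batches of at most $k$ items. All batches but one have more than $k/2$ items, so there are at most $2m/k+1$. For each batch, some allocation in the range gives its bidders supersets of their bundles: use $M$ for a large bundle, and a separating partition otherwise. The ratio is thus at most $2m/k+1=O(m/\gamma)$, which completes the proof of Theorem~\ref{thm:gen}.

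\section{Conclusion}

Once an informative node is found, the hardness of deterministic DSIC auctions follows from comparing $2\eta$ runs that agree at that node. For XOS and GS valuations, a gap remains between our bounds and the $O(\sqrt{m/\gamma})$-approximation of~\cite{QW24}. By Theorem~\ref{thm:main}, hard families with a smaller ground set $[\beta]$ would narrow it.

\begin{thebibliography}{RSTWZ21}

\bibitem[Ass17]{Assadi17}
S.~Assadi. Combinatorial auctions do need modest interaction. In \emph{EC}, 2017. arXiv:1705.01644.

\bibitem[BH11]{BH11}
M.-F.~Balcan and N.~J.~A. Harvey. Learning submodular functions. In \emph{STOC}, 2011. Full version: arXiv:1008.2159.

\bibitem[DNO14]{DNO14}
S.~Dobzinski, N.~Nisan, and S.~Oren. Economic efficiency requires interaction. In \emph{STOC}, 2014. arXiv:1311.4721.

\bibitem[DRV22]{DRV22}
S.~Dobzinski, S.~Ron, and J.~Vondr\'ak. On the hardness of dominant strategy mechanism design. In \emph{STOC}, 2022. arXiv:2206.00334.

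\bibitem[Edm70]{Edmonds70}
J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem[Mur03]{Murota03}
K.~Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.

\bibitem[NS06]{NS06}
N.~Nisan and I.~Segal. The communication requirements of efficient allocations and supporting prices. \emph{Journal of Economic Theory}, 129(1):192--224, 2006.

\bibitem[PL17]{PaesLeme17}
R.~Paes Leme. Gross substitutability: An algorithmic survey. \emph{Games and Economic Behavior}, 106:294--316, 2017.

\bibitem[Qiu26]{Qiu26}
F.~V. Qiu. The hardness of dominant strategy mechanism design, revisited. arXiv:2610.06773, 2026.

\bibitem[QW24]{QW24}
F.~V. Qiu and S.~M. Weinberg. Settling the communication complexity of VCG-based mechanisms for all approximation guarantees. In \emph{STOC}, 2024. arXiv:2404.00831.

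\bibitem[RSTWZ21]{RSTWZ21}
A.~Rubinstein, R.~R. Saxena, C.~Thomas, S.~M. Weinberg, and J.~Zhao. Exponential communication separations between notions of selfishness. In \emph{STOC}, 2021.

\end{thebibliography}

\end{document}
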